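\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,hyperref}
\usepackage[margin=2.2cm, a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{\textbf{Remark}}

\numberwithin{equation}{section}

\newcommand\M{\mathbb M}
\newcommand\R{\mathbb R}
\newcommand\SH{\mathbb{SH}}
\newcommand\s{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}

\title{Spherical harmonics with maximal $L^p$ norm growth by two averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Han's theorem that a positive proportion of an orthonormal basis of spherical harmonics on $\s^2$ can have $L^p$ norms at least half that of a Gaussian beam, for $2<p\le6$. The proof consists of two averages over rotations and the Gram--Schmidt process. It raises the density from $1/400$ to $1$, keeps the constant $1/2$, and works in every degree and dimension. The method also gives one basis with maximal $L^p$ norm growth for all $2<p\le\infty$, which answers a recent question of Han.
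\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a closed Riemannian manifold of dimension $n\ge2$, and let $u$ be an $L^2$ normalized solution of $-\Delta u=\lambda^2u$ with $\lambda\ge1$. Sogge's estimate \cite{So1,So2} reads $\|u\|_p\lesssim\lambda^{\sigma(p)}$, where
\begin{equation}\label{eq:S}
\sigma(p)=\begin{cases}
\frac{n-1}{2}\left(\frac12-\frac1p\right) & 2<p\le p_n=\frac{2(n+1)}{n-1},\\
n\left(\frac12-\frac1p\right)-\frac12 & p_n\le p\le\infty.
\end{cases}
\end{equation}

On the round sphere $\s^n\subset\R^{n+1}$, the eigenspaces are the spaces $\SH_k$ of complex homogeneous harmonic polynomials of degree $k$, and $\lambda\approx k$. We fix $k\ge1$ and write $N=\dim\SH_k$, so that $N=2k+1$ on $\s^2$. Two unit vectors in $\SH_k$ show that the exponent \eqref{eq:S} cannot be lowered \cite{So1}.
\begin{enumerate}[(a).]
\item The Gaussian beam $Q(x)=c_k(x_1+ix_2)^k$, $c_k>0$, has $\|Q\|_p\approx k^{\sigma(p)}$ for $2<p\le p_n$. Its rotations are also called Gaussian beams.
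\item The zonal harmonic $Z$ has $\|Z\|_p\approx k^{\sigma(p)}$ for $p_n\le p\le\infty$.
\end{enumerate}

Such functions make up a vanishing proportion of the standard basis on $\s^2$. Sogge and Zelditch \cite{SZ} asked whether any surface has an orthonormal eigenbasis in which a subsequence of positive density has maximal $L^4$ norm growth. Bourgain \cite{B} and Han \cite{H1} showed independently that $\s^2$ does. Han's result is the following; the norm $\|Q\|_p$ is written $C_pk^{\sigma(p)}$ in his paper.

\begin{thm}[Han {\cite[Theorem 3]{H1}}]\label{thm:Han}
Let $n=2$, and let $0<D<1$ satisfy
\begin{equation}\label{eq:D}
(7+1296D)e^{-1/(72D)}\le\frac1{25},
\end{equation}
as $D=1/400$ does. For all large $k$, the space $\SH_k$ contains $\lfloor D(2k+1)\rfloor$ orthonormal functions $u$, each with $\|u\|_p\ge\frac12\|Q\|_p$ for all $2<p\le6$.
\end{thm}

Our purpose is to give a simple proof of this theorem. The proof yields more.

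\begin{thm}\label{thm:main}
Let $n\ge2$ and $k\ge1$. There are orthonormal bases $\{v_j\}_{j=1}^N$ and $\{u_j\}_{j=1}^N$ of $\SH_k$ such that, for all $j$ and all $1\le p\le\infty$,
\begin{enumerate}[\upshape(i).]
\item $\|v_j\|_p\ge\sqrt{1-\frac{j-1}{N}}\;\|Q\|_p$;
\item $\|u_j\|_p\ge\frac12\|Q\|_p$.
\end{enumerate}
\end{thm}

The factor in (i) exceeds $1/2$ when $j\le3N/4$. Hence (i) gives the conclusion of Theorem \ref{thm:Han} for every $k\ge1$ and every $D\le3/4$. This covers all of \eqref{eq:D}, whose left side is increasing in $D$ and equals $25/e$ at $D=1/72$. Part (ii) allows $D=1$.

Han \cite{H2} recently constructed one basis of $\SH_k$ with maximal growth for $2<p\le p_n$ and another for $p_n\le p\le\infty$. He asked whether a single basis can serve both ranges \cite[Problem 1]{H2}. A variant of our argument shows that it can.

\begin{thm}\label{thm:allp}
Let $n\ge2$ and $k\ge1$. There is a real-valued orthonormal basis $\{u_j\}_{j=1}^N$ of $\SH_k$ such that
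$$\|u_j\|_p\ge\frac18\max\big\{\|Q\|_p,\|Z\|_p\big\}\quad\text{for all $j$ and all }1\le p\le\infty.$$
Consequently, $\|u_j\|_p\approx k^{\sigma(p)}$ for all $j$ and all $2<p\le\infty$.
\end{thm}

\subsection*{Further remarks and some background}
The proof in \cite{H1} starts from beams with well-separated poles. It computes their Gram matrix $E$ from the Wigner D-matrix, estimates the row sums of $E$ by counting poles in strips, and shows that $E^{-1/2}$ is diagonally dominant. Bourgain's note is unpublished, and we know it only through \cite{H1,H2}. It is described as combining the Gram--Schmidt process with tools for Hilbertian systems, without an explicit density.

The closest work is \cite{H2}. There the identity \eqref{eq:T} below is approximated by a finite sum, and the restricted invertibility theorem of Bourgain and Tzafriri \cite{BT} selects a well-conditioned family of real parts of beams. The family is orthonormalized by $E^{-1/2}$. H\"older's inequality and an estimate of the $L^{p'}$ norm of a beam then give maximal growth, with an unspecified constant. The present proof needs no Gram matrix, discretization or restricted invertibility, and it never computes the $L^p$ norm of a beam.

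The ingredients have precedents. Applying the Gram--Schmidt process to Gaussian beams was suggested in \cite{SZ}. Choosing each vector greedily in the orthogonal complement of the earlier ones is the idea of the Dvoretzky--Rogers lemma \cite{DR}. Han uses exactly this selection for coherent states on the torus in \cite[Proposition 6.1]{H3}. The identity \eqref{eq:T} is a case of Schur's lemma and appears in \cite[Lemma 2.2]{H2}. Mixing good vectors with the remaining ones in pairs is a familiar supplement to the Dvoretzky--Rogers lemma, and a version of it is \cite[Lemma 2.7]{H2}. Our contribution is to combine the greedy selection with Lemma \ref{lem:circle}, which turns one inner product into a bound for all $L^p$ norms with no loss in the constant.

We write $\langle u,v\rangle=\int_{\s^n}u\overline v$. The constants implicit in $\lesssim$ and $\approx$ depend only on the manifold and on $p$.

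\subsection*{Organization of the paper}
Section \ref{sec:pre} contains the two averaging lemmas. Theorem \ref{thm:main} is deduced from them in Section \ref{sec:main}. Section \ref{sec:allp} proves Theorem \ref{thm:allp} and is not needed for Theorems \ref{thm:Han} and \ref{thm:main}.

\section{Outline of the proof and preliminaries}\label{sec:pre}

\subsection*{Outline of the proof}
An average over a circle of rotations shows that a spherical harmonic has large $L^p$ norms as soon as it has a large inner product with one beam. An average over all rotations shows that every large subspace of $\SH_k$ contains such a harmonic. We can therefore choose the basis one vector at a time.

For $R\in SO(n+1)$, put $f_R(x)=f(R^{-1}x)$. The map $f\mapsto f_R$ preserves $\SH_k$, inner products and all $L^p$ norms.

\subsection*{Averaging over a circle}

\begin{lemma}\label{lem:circle}
If $u\in\SH_k$ and $q$ is a Gaussian beam, then
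$$\|u\|_p\ge|\langle u,q\rangle|\,\|Q\|_p\quad\text{for all }1\le p\le\infty.$$
\end{lemma}

\begin{proof}
After rotating both functions, we may assume $q=Q$. Let $\rho_\theta$ be the rotation that multiplies $z=x_1+ix_2$ by $e^{i\theta}$ and fixes $y=(x_3,\dots,x_{n+1})$. Set
$$w(x)=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}u(\rho_\theta x)\,d\theta.$$
The polynomial $u$ is a combination of monomials $z^a\overline z^by^\gamma$ with $a+b+|\gamma|=k$. The integral removes those with $a-b\ne k$, which leaves only $z^k$. So $w$ is a multiple of $Q$. Since $Q(\rho_\theta x)=e^{ik\theta}Q(x)$, we have $\langle w,Q\rangle=\langle u,Q\rangle$, and hence $w=\langle u,Q\rangle Q$. Finally, $\|w\|_p\le\|u\|_p$ by Minkowski's inequality.
\end{proof}

\subsection*{Averaging over all rotations}
Let $e$ be the north pole. By definition, $Z$ is the real-valued unit vector in $\SH_k$ such that $\langle u,Z\rangle=c\,u(e)$ for all $u\in\SH_k$, with a constant $c>0$. We use one textbook fact \cite[Chapter IV, \S2]{SW}:
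\begin{equation}\label{eq:zonal}
\text{$u\in\SH_k$ is invariant under the rotations fixing $e$ if and only if $u\in\mathbb CZ$.}
\end{equation}
On $\s^2$, this can be read off from the standard basis $P_k^m(\cos\phi)e^{im\theta}$, $|m|\le k$.

\begin{lemma}\label{lem:group}
Let $f\in\SH_k$ be a unit vector, and let $P$ be the orthogonal projection onto a subspace $V\subset\SH_k$. Then there is a rotation $R$ with $\|Pf_R\|_2^2\ge(\dim V)/N$.
\end{lemma}

\begin{proof}
Let $dR$ be the Haar probability measure, and define an operator on $\SH_k$ by
$$Tv=\int\langle v,f_R\rangle f_R\,dR.$$
It has trace $1$ and commutes with rotations. By \eqref{eq:zonal}, $TZ=\mu Z$ for some scalar $\mu$, and so $TZ_R=\mu Z_R$ for all $R$. The functions $Z_R$ span $\SH_k$, because a harmonic orthogonal to all of them vanishes at every point $Re$. Therefore
\begin{equation}\label{eq:T}
T=\frac1N\,I.
\end{equation}
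It follows that $\int\|Pf_R\|_2^2\,dR=\tr(PT)=(\dim V)/N$. The integrand is at least its mean for some $R$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of \textup{(i)}]
Let $1\le j\le N$, and suppose that orthonormal $v_1,\dots,v_{j-1}$ have been chosen. Let $P_j$ be the projection onto their orthogonal complement in $\SH_k$, which has dimension $N-j+1$. By Lemma \ref{lem:group}, there is a Gaussian beam $q_j$ with $\|P_jq_j\|_2^2\ge(N-j+1)/N$. Put $v_j=P_jq_j/\|P_jq_j\|_2$. Then
\begin{equation}\label{eq:overlap}
\langle v_j,q_j\rangle=\|P_jq_j\|_2\ge\sqrt{1-\frac{j-1}N},
\end{equation}
and Lemma \ref{lem:circle} gives (i).
\end{proof}

This completes the proof of Theorem \ref{thm:Han}. One more step gives a whole basis.

\begin{proof}[Proof of \textup{(ii)}]
By construction, $q_j$ lies in the span of $v_1,\dots,v_j$, so $\langle v_l,q_j\rangle=0$ for $l>j$. For each $j\le N/2$, replace $v_j$ and $v_{N+1-j}$ by the two vectors
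$$\frac{v_j\pm v_{N+1-j}}{\sqrt2}.$$
The basis remains orthonormal. By \eqref{eq:overlap}, both new vectors have inner product $\langle v_j,q_j\rangle/\sqrt2\ge1/2$ with $q_j$. If $N$ is odd, we keep the middle vector, for which \eqref{eq:overlap} is at least $1/\sqrt2$. Lemma \ref{lem:circle} now gives (ii).
\end{proof}

\begin{rmk}[Localization]
From \eqref{eq:overlap},
$$\|v_j-q_j\|_2^2=2-2\langle v_j,q_j\rangle\le2-2\langle v_j,q_j\rangle^2\le\frac{2(j-1)}N.$$
So each $v_j$ with $j\le DN$ lies within $\sqrt{2D}$ of a Gaussian beam in $L^2$. For small $D$, these functions concentrate near great circles, as do those in \cite[\S4]{H1}.
\end{rmk}

\section{One basis for all exponents}\label{sec:allp}

We prove Theorem \ref{thm:allp} by selecting a plane at each step in place of a single vector. The plane is chosen to capture both a beam and a zonal harmonic.

\subsection*{Reduction to inner products}
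Let $u\in\SH_k$, and average $u_R$ over the rotations fixing $e$. By \eqref{eq:zonal}, the result is a multiple of $Z$, and pairing it with $Z$ identifies it as $\langle u,Z\rangle Z$. Minkowski's inequality gives $\|u\|_p\ge|\langle u,Z\rangle|\,\|Z\|_p$. Applying this to a rotation of $u$, we obtain
\begin{equation}\label{eq:Zp}
\|u\|_p\ge|\langle u,Z_S\rangle|\,\|Z\|_p\quad\text{for all }S\in SO(n+1).
\end{equation}

Let $H$ be the space of real-valued functions in $\SH_k$. It has real dimension $N\ge3$, and an orthonormal basis of $H$ is also one of $\SH_k$. Since $\int Q^2=0$, the function $f=\sqrt2\Real Q$ is a unit vector in $H$. For $u\in H$ we have $\langle u,f_R\rangle=\sqrt2\Real\langle u,Q_R\rangle$, so Lemma \ref{lem:circle} gives
\begin{equation}\label{eq:fp}
\|u\|_p\ge\frac1{\sqrt2}|\langle u,f_R\rangle|\,\|Q\|_p\quad\text{for all }R\in SO(n+1).
\end{equation}
Put $s=\sin(\pi/8)$, and note that $s/(2\sqrt2)>1/8$. By \eqref{eq:Zp} and \eqref{eq:fp}, it suffices to find an orthonormal basis of $H$ in which every $u$ satisfies
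\begin{equation}\label{eq:goal}
|\langle u,f_R\rangle|\ge\frac s2\quad\text{and}\quad|\langle u,Z_S\rangle|\ge\frac s2
\end{equation}
for some rotations $R$ and $S$ depending on $u$.

\subsection*{Two vectors in a plane}
Given nonzero vectors $a,b$ in a Euclidean plane, there is an orthonormal basis of the plane both of whose elements $v$ satisfy
\begin{equation}\label{eq:plane}
|\langle v,a\rangle|\ge s\|a\|\quad\text{and}\quad|\langle v,b\rangle|\ge s\|b\|.
\end{equation}
Indeed, let $\alpha$ and $\beta$ be the polar angles of $a$ and $b$. On the circle $\R/\frac\pi2\mathbb Z$, which has length $\pi/2$, some point $t$ is at distance at least $\pi/8$ from both $\alpha$ and $\beta$. Take the unit vectors with polar angles $t$ and $t+\pi/2$.

\subsection*{Construction of the basis}
Let $L=\lceil N/4\rceil$ and $V_1=H$. For $j=1,\dots,L$, suppose that $V_j\subset H$ has dimension $N-2(j-1)$, and let $P_j$ be the projection onto $V_j$. This dimension exceeds $N/2$, so it is at least $2$. Lemma \ref{lem:group}, applied to the complex span of $V_j$, gives a rotation $f_j$ of $f$ and a rotation $g_j$ of $Z$ with
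$$\|P_jf_j\|_2\ge\frac1{\sqrt2}\quad\text{and}\quad\|P_jg_j\|_2\ge\frac1{\sqrt2}.$$
Choose a plane $W_j\subset V_j$ containing $P_jf_j$ and $P_jg_j$, and let $V_{j+1}$ be its orthogonal complement in $V_j$. Then $V_{j+1}$ is orthogonal to $f_j$ and $g_j$. By \eqref{eq:plane}, $W_j$ has an orthonormal basis both of whose elements $v$ satisfy
$$|\langle v,f_j\rangle|\ge\frac s{\sqrt2}\quad\text{and}\quad|\langle v,g_j\rangle|\ge\frac s{\sqrt2}.$$

We now have $2L$ orthonormal vectors $v$. Their orthogonal complement $V_{L+1}$ has dimension $N-2L\le2L$ and is orthogonal to every $f_j$ and $g_j$. Pair each element $h$ of an orthonormal basis of $V_{L+1}$ with a different $v$, and replace the pair by $(v\pm h)/\sqrt2$. This divides the two inner products above by $\sqrt2$. Together with the unpaired $v$, these vectors form an orthonormal basis of $H$ satisfying \eqref{eq:goal}.

The last assertion of Theorem \ref{thm:allp} follows from Sogge's estimate and the norms of $Q$ and $Z$ recalled in the introduction. \qed

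\begin{thebibliography}{So2}

\bibitem[B]{B} J. Bourgain, unpublished note, as reported in \cite{H1}.

\bibitem[BT]{BT} J. Bourgain and L. Tzafriri, \emph{Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis}. Israel J. Math. 57 (1987), 137--224.

\bibitem[DR]{DR} A. Dvoretzky and C. A. Rogers, \emph{Absolute and unconditional convergence in normed linear spaces}. Proc. Nat. Acad. Sci. U.S.A. 36 (1950), 192--197.

\bibitem[H1]{H1} X. Han, \emph{Spherical harmonics with maximal $L^p$ $(2<p\le6)$ norm growth}. arXiv:1404.5016.

\bibitem[H2]{H2} X. Han, \emph{Orthonormal bases of spherical harmonics with maximal $L^p$ norm growth}. arXiv:2609.14023.

\bibitem[H3]{H3} X. Han, \emph{Small scale quantum ergodicity in cat maps}. arXiv:2005.00648, version current in December 2026.

\bibitem[So1]{So1} C. D. Sogge, \emph{Oscillatory integrals and spherical harmonics}. Duke Math. J. 53 (1986), 43--65.

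\bibitem[So2]{So2} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}. J. Funct. Anal. 77 (1988), 123--138.

\bibitem[SZ]{SZ} C. D. Sogge and S. Zelditch, \emph{Concerning the $L^4$ norms of typical eigenfunctions on compact surfaces}. arXiv:1011.0215.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}. Princeton University Press, 1971.

\end{thebibliography}

\end{document}
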